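\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\me}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vs}{\varsigma}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

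\title{A short proof of the mesoscopic central limit theorem\\
for Wigner matrices of mixed symmetry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof of He's central limit theorem for the mesoscopic linear statistics of Wigner matrices with $\E|H_{ij}|^2=1/N$ and $\E H_{ij}^2=\sigma/N$, on all mesoscopic scales and under the original assumptions on the moments and the test functions. The matrix is built one row at a time while the spectral parameter moves along a straight line, which makes the centred trace of the resolvent an approximate martingale. No local law is taken as an input, and there is no cumulant expansion, truncation or Green function comparison. We also show that the original statement fails in a small window around $\sigma=-1$ and energy zero, and we find the correct limit there.
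\end{abstract}

\section{Introduction}\label{sec:intro}

The random matrices to be studied are those of \cite{He}.

\begin{definition}[Wigner matrix]\label{def:W}
We call a random Hermitian matrix $H\in\C^{N\times N}$ a \emph{Wigner matrix} if
\begin{enumerate}
\item[(i)] the variables $H_{ij}$, $i\le j$, are independent and centred;
\item[(ii)] $\E|H_{ij}|^2=1/N$ and $\E H_{ij}^2=\sigma/N$ whenever $i\ne j$, where $\sigma\in[-1,1]$;
\item[(iii)] $\max_{i,j}\E|\sqrt N H_{ij}|^{4+c-2\delta_{ij}}\le C$ for some constants $c,C>0$.
\end{enumerate}
\end{definition}

Let $\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Given an energy $E\in(-2,2)$ and a scale $N^{-1}\ll\eta\ll1$, the mesoscopic linear statistic of a test function $f$ is
\begin{equation}\label{Z}
\hat Z(f):=\tr f\Big(\frac{H-E}{\eta}\Big)-N\int\varrho(x)f\Big(\frac{x-E}{\eta}\Big)\,\dd x .
\end{equation}

Gaussian limits for such statistics were first found by Boutet de Monvel and Khorunzhy \cite{BK1,BK2}. For Wigner matrices, Lodhia and Simm \cite{LoS} reached $\eta\gg N^{-1/3}$, and He and Knowles \cite{HK} reached all mesoscopic scales when $\sigma\in\{0,1\}$. He \cite{He} then allowed general $\sigma$ and found that the variance passes from its GOE value to its GUE value when $1-\sigma$ is of order $\eta$.

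The proof in \cite{He} starts from the entrywise and averaged local semicircle laws. It computes all moments of \eqref{Z} by cumulant expansions of high order, and needs further expansions for products of resolvents and their transposes. This is done for smooth $f$ and entries with all moments, and the general case relies on the Green function comparison and the cut-off arguments of \cite{HK}. Later treatments of mesoscopic statistics replace the moments by the characteristic function \cite{LaS,LX,EL}, or cover all $\sigma$ by means of multi-resolvent local laws \cite{CES}. They too combine a previously established local law with cumulant expansions.

The proof given here takes only Burkholder's inequality and the martingale central limit theorem from the literature. We follow the resolvent of the $k\times k$ minor of $H$ as $k$ runs from $0$ to $N$, and move the spectral parameter so as to cancel the average effect of each new row. A step of this process is an explicit rank-one update, which is bounded however large the new entries are. For this reason a Taylor expansion suffices to analyse it under Definition \ref{def:W}. The same step yields the a priori bound on the resolvent, the estimate of a resolvent times a transposed resolvent, which is the main difficulty in \cite{He}, and the Gaussian limit.

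The argument joins two known ideas. The first is the row-by-row martingale decomposition with Schur's formula, a standard route to the macroscopic central limit theorem \cite{BY}. In that setting Shcherbina \cite{Sh} used the boundedness of the update to work with few moments. The second is the method of characteristics, which goes back to Pastur \cite{Pa}. The closest use of it is by Huang and Landon \cite{HL}, who derive both rigidity and a mesoscopic central limit theorem for Dyson Brownian motion. It has also been applied to non-Gaussian flows of the entries \cite{vSW,HeK}, to products of resolvents \cite{CEH}, and to the Gaussian GOE--GUE crossover \cite{Ca}. That the limiting spectra of minors obey a Burgers equation is known in free probability \cite{ST}, and a local semicircle law under four moments was proved by other means in \cite{GNT}. What appears to be new is the use of characteristics along the sequence of minors at mesoscopic scales.

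Section \ref{sec:res} states the results, Section \ref{sec:pre} sets up the tools, and Section \ref{sec:out} explains the strategy. Section \ref{sec:main} proves the results from an a priori estimate, Lemma \ref{lem:key}, which is established in Section \ref{sec:key}.

\subsection*{Conventions}
Unless called fixed or constant, every quantity (in particular $\sigma$, $E$ and $\eta$) may depend on $N$, and $N$ is always large. Constants $C$ may change from line to line. For complex random variables, $\var U=\E|U-\E U|^2$, while $\cov(U,U')=\E UU'-\E U\,\E U'$ is bilinear. We write $\|\cdot\|$, $\hs{\cdot}$ and $\|\cdot\|_p$ for the operator, Hilbert--Schmidt and $L^p$ norms. A prime denotes a derivative only on $f$ and $\chi$.

\section{Results}\label{sec:res}

Fix $r,s>0$. The class $C^{1,r,s}(\R)$ consists of the real $C^1$ functions $f$ with uniformly $r$-H\"older derivative and $|f(x)|+|f'(x)|=O((1+|x|)^{-1-s})$. For $0\le\mu<\infty$ put
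\begin{equation}\label{V}
V_\mu(f,g):=\frac1{4\pi^2}\int(f(x)-f(y))(g(x)-g(y))
\bigg(\frac1{(x-y)^2}+\frac{(x-y)^2-\mu^2}{((x-y)^2+\mu^2)^2}\bigg)\dd x\,\dd y ,
\end{equation}
and let $V_\infty:=\lim_{\mu\to\infty}V_\mu$.

\begin{theorem}\label{thm:main}
Fix $\tau>0$. Let $H$ be a Wigner matrix, $\eta=N^{-\alpha}$ with $\alpha\in[\tau,1-\tau]$, and $|E|\le2-\tau$. Assume that
\begin{equation}\label{mu}
\frac{\sqrt{4-E^2}\,(1-\sigma)}{\eta}\longrightarrow\mu_*\in[0,\infty]
\end{equation}
and
\begin{equation}\label{generic}
\frac{1+\sigma+|E|}{\eta}\longrightarrow\infty .
\end{equation}
Then the finite-dimensional distributions of $(\hat Z(f))_{f\in C^{1,r,s}(\R)}$ converge to those of the centred Gaussian process with covariance $V_{\mu_*}$.
\end{theorem}

\begin{remark}\label{rem:counter}
This is Theorem 2.1 of \cite{He}, except that the arXiv version of that paper does not contain \eqref{generic}. Without this condition the statement is false. Let $H_{ii}=0$, and let $H_{ij}=\pm\ii/\sqrt N$ with independent fair signs for $i<j$. Then $\sigma=-1$ and $H^\intercal=-H$, so the spectrum is symmetric. If $E=0$ and $f\neq0$ is odd, then $\hat Z(f)=0$, although $V_\infty(f,f)>0$. In \cite[Section 6]{He} this is the case in which the denominator $\tilde T$ is not bounded away from zero. The special role of $\sigma=-1$ at the centre of the spectrum is already visible in \cite[Theorems 2.3 and 2.4]{CES}.
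\end{remark}

The same proof settles the remaining window. Write $\hat f(\lambda):=\int f(x)\me^{\ii\lambda x}\dd x$.

\begin{theorem}\label{thm:exc}
Let $H,\eta,E$ be as in Theorem \ref{thm:main}, but replace \eqref{generic} by $2(1+\sigma-\ii E)/\eta\to\nu_*\in\C$, so that $\mu_*=\infty$. Then the finite-dimensional distributions of $(\hat Z(f))_{f\in C^{1,r,s}(\R)}$ converge to those of the Gaussian process with mean $M_{\nu_*}$ and covariance $V_\infty+U_{\nu_*}$, where
\[
M_\nu(f):=\frac1{2\pi}\re\int_0^\infty\me^{-\nu\lambda/2}\hat f(\lambda)\,\dd\lambda,\qquad
U_\nu(f,g):=\frac1{2\pi^2}\re\int_0^\infty\lambda\,\me^{-\nu\lambda}\hat f(\lambda)\hat g(\lambda)\,\dd\lambda .
\]
\end{theorem}

\begin{remark}
If \eqref{generic} fails, then Theorem \ref{thm:exc} applies along a subsequence. Moreover $M_\nu(f)>0$ for $f>0$, since $2M_\nu(f)$ is a Poisson integral or a value of $f$. Hence Theorem \ref{thm:main} covers exactly the cases in which the statement of \cite{He} is true. Condition \eqref{generic} is automatic for $\sigma\ge0$, so the application to Dyson Brownian motion in \cite{He} is unaffected.
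\end{remark}

\section{Preliminaries}\label{sec:pre}

Let $H_k$ be the upper left $k\times k$ minor of $H$. The symbols $\E_k,\var_k,\cov_k$ refer to conditioning on $H_k$. We fix
\[
p:=\min\{3,\,2+c/2\}>2,\qquad\text{and set}\qquad K:=(\log N)^2 .
\]

\subsection{Probabilistic tools}
The first lemma is standard, cf.\ \cite[Lemma B.26]{BS}.

\begin{lemma}\label{lem:quad}
Let $h=(H_{i,k+1})_{i\le k}$ and $h',h''\in\{h,\bar h\}$, and let $M,M'$ be deterministic $k\times k$ matrices. Then $\E h'^*Mh''$ equals $N^{-1}\tr M$ for equal choices of $h',h''$, and $\sigma N^{-1}\tr M$ for opposite choices. Moreover,
\begin{gather}
\|h'^*Mh''-\E h'^*Mh''\|_p\le CN^{-1}\hs M,\label{quad1}\\
N^2\cov(h^*Mh,h^*M'h)=\tr MM'+\sigma^2\tr MM'^{\intercal}+O\Big(\sum_i|M_{ii}M'_{ii}|\Big).\label{quad2}
\end{gather}
\end{lemma}

\begin{proof}
The means and \eqref{quad2} follow by expanding in the entries of $h$ and pairing the indices. By the inequalities of Burkholder and Minkowski, martingale differences satisfy $\|\sum_i\xi_i\|_p^2\le C\sum_i\|\xi_i\|_p^2$. Apply this once to the diagonal part of the centred form and twice to each of its two triangular parts. Since $\|h_i\|_{2p}\le CN^{-1/2}$, this gives \eqref{quad1}.
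\end{proof}

The next observation is the reason why large entries need no separate treatment.

\begin{lemma}\label{lem:taylor}
Let $Q$ be a square integrable complex random vector of fixed dimension, and $q:=Q-\E Q$. Let $\Phi$ be a rational function which is holomorphic and bounded by $L$ on the ball of radius $1/4$ about $\E Q$, and suppose that $|\Phi(Q)|\le L$ almost surely. If $\Phi_j$ is its Taylor polynomial of degree $j\in\{0,1,2\}$ at $\E Q$, then
\begin{equation}\label{taylor1}
|\Phi(Q)-\Phi_j(Q)|\le CL|q|^{a}\qquad\text{for all } a\in[j,j+1].
\end{equation}
In particular, if $L=O(1)$, then
\begin{equation}\label{taylor2}
|\E\Phi(Q)-\Phi(\E Q)|+\var\Phi(Q)\le C\,\E|q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{taylor1} is at most $CL|q|^{j+1}$ if $|q|\le1/8$, by Taylor's theorem. Otherwise it is at most $L+|\Phi_j(Q)|\le CL|q|^j$. For \eqref{taylor2} take $(j,a)=(1,2)$ and $(0,1)$.
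\end{proof}

\begin{lemma}\label{lem:stab}
Let $Y_k\in\C^3$ be a function of $H_k$, with $Y_0=0$, and let $\varepsilon_k\ge0$ be deterministic with $\sum_{k<N}\varepsilon_k\le C\log N$. Suppose that for each $k<N$, on the event $\{|Y_k|\le K\}$,
\begin{equation}\label{stab}
|Y_{k+1}-\E_kY_{k+1}|\le C,\qquad \var_kY_{k+1}\le\varepsilon_k,\qquad |\E_kY_{k+1}|\le|Y_k|+\varepsilon_k .
\end{equation}
Then $\max_{k\le N}|Y_k|\le K$ with probability at least $1-\me^{-K/2}$.
\end{lemma}

\begin{proof}
Let $F(x):=\exp\sqrt{1+|x|^2}$. Its logarithm is $1$-Lipschitz and increases with $|x|$, and its Hessian has norm at most $2F$. On $\{|Y_k|\le K\}$, expanding about $\E_kY_{k+1}$ gives
\[
\E_kF(Y_{k+1})\le(1+C\varepsilon_k)F(\E_kY_{k+1})\le\me^{C\varepsilon_k}F(Y_k).
\]
Stop the process when $|Y_k|$ first exceeds $K$. The stopped value of $F$ has expectation at most $N^C$, and Markov's inequality bounds the probability of stopping by $N^C\me^{-K}$.
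\end{proof}

\begin{theorem}[Martingale central limit theorem]\label{thm:mclt}
For each $N$, let $(\xi_k)$ be finitely many real random variables, $\xi_k$ being a function of $H_{k+1}$. Suppose that $\sum_k\E|\xi_k|^p\to0$, and that $\sum_k\E_k\xi_k\to M$ and $\sum_k\var_k\xi_k\to\Sigma^2$ in $L^1$ for constants $M$ and $\Sigma\ge0$. Then $\sum_k\xi_k$ converges in distribution to $\mathcal N(M,\Sigma^2)$.
\end{theorem}

For $\Sigma>0$ this is \cite[Theorem 35.12]{Bi} applied to $\xi_k-\E_k\xi_k$, and for $\Sigma=0$ it is Chebyshev's inequality.

\subsection{Minors and characteristics}\label{sec:char}
Let $0<|\im z|\le1$, and let $m=m(z):=\int\varrho(x)(x-z)^{-1}\dd x$. Recall that $m+1/m+z=0$, $|m|<1$ and $\im m\,\im z>0$. Throughout, $\rho:=|\im m|$ and $t:=k/N$. For $0\le k\le N$ define
\begin{equation}\label{char}
z_k:=z+(1-t)m=-\frac1m-tm,\qquad G_k:=(H_k-z_k)^{-1},\qquad X_k:=\tr G_k-km .
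\end{equation}
Thus $X_0=0$ and $X_N=\tr(H-z)^{-1}-Nm$. The heights $y_k:=|\im z_k|$ satisfy
\begin{equation}\label{height}
y_k=|\im z|+(1-t)\rho=y_0(1-t|m|^2),\qquad y_0=\frac{\rho}{|m|^2}\le2,\qquad y_{k+1}=(1-\gamma_k)y_k,
\end{equation}
where $\gamma_k:=\rho/(Ny_k)$. We mostly work in the domain
\[
\mathbf S:=\{z:\ 0<|\im z|\le1,\ Ny_Ny_0\ge K^3\},
\]
where $Ny_k\ge K^3/2$, and we measure the error of one step by
\[
\delta_k:=\frac1N+\gamma_k+\frac{K^3}{(Ny_k)^2}.
\]
Comparison with integrals gives $\sum_{k<N}\gamma_k\le\log(y_0/y_N)$ and $\sum_{k<N}(Ny_k)^{-2}\le(Ny_Ny_0)^{-1}$. So for $z\in\mathbf S$,
\begin{equation}\label{delta}
N\delta_k\le\frac5{y_k},\qquad\delta_k\le\frac{10}{K^3},\qquad\sum_{k<N}\delta_k\le C\log N .
\end{equation}

When considering the step from $k$ to $k+1$, we abbreviate $G_k,y_k,\gamma_k,\delta_k$ to $G,y,\gamma,\delta$. The step consists of two operations. Moving the spectral parameter replaces $G$ by
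\begin{equation}\label{R}
R:=(H_k-z_{k+1})^{-1}=G-\frac mNGR .
\end{equation}
Adding the column $h=(H_{i,k+1})_{i\le k}$ and the corresponding row gives, by Schur's formula,
\begin{equation}\label{schur}
G_{k+1}=\begin{pmatrix}R&0\\0&0\end{pmatrix}+P,\qquad
P:=\frac1A\begin{pmatrix}-Rh\\1\end{pmatrix}\begin{pmatrix}-h^*R&1\end{pmatrix},\qquad
A:=H_{k+1,k+1}-z_{k+1}-h^*Rh .
\end{equation}
Put $B:=1+h^*R^2h$ and $g:=1/\E_kA$. Then $\tr P=B/A$ and $\E_kB=1+N^{-1}\tr R^2$. Using \eqref{R} twice, we obtain the exact identity
\begin{equation}\label{step}
X_{k+1}-X_k=\Big(\frac BA-\frac{\E_kB}{\E_kA}\Big)+(g-m)\E_kB-\frac{m^2}{N^2}\tr GR^2 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $z\in\mathbf S$ and $k<N$. On the event $\Omega_k:=\{y_k|X_k|\le K\}$ we have
\begin{gather}
\|G\|+\|R\|+\|P\|\le C/y,\qquad\hs G^2+\hs R^2\le CN^2\delta\le CN/y,\label{norms}\\
\E_kA=\frac1m-\frac{X_k}N+O(\delta),\qquad g=m+\frac{m^2X_k}N+O(\delta)=m+O\Big(\frac K{Ny}\Big).\label{g}
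\end{gather}
Moreover $|\E_kA|\ge1/2$, and Lemma \ref{lem:taylor} applies, conditionally on $H_k$, to $Q=(A,yB)$ and $\Phi(Q)=yB/A$, with $L=O(1)$ and $\E_k|q|^p\le C\delta^{p/2}$.
\end{lemma}

\begin{proof}
The matrices $G,R,G_{k+1}$ have norm at most $1/y_{k+1}\le2/y$, and hence $\|P\|\le4/y$. The Ward identity gives
\begin{equation}\label{ward}
\frac{\hs G^2}{N^2}=\frac{|\im\tr G|}{N^2y}\le\frac{t\rho}{Ny}+\frac K{(Ny)^2}\le\delta,
\end{equation}
and $\hs R\le2\hs G$ by \eqref{R}. This proves \eqref{norms}. Next,
\[
\E_kA=-z_{k+1}-\frac1N\tr R=\frac1m-\frac{X_k}N+\frac mN+\frac m{N^2}\tr GR .
\]
As $|m|<1$ and $|X_k/N|^2\le\delta=o(1)$, we get \eqref{g} and $|\E_kA|\ge1/2$. Finally, $y|\E_kB|\le C$ by \eqref{norms}, and $y|B/A|\le y\|P\|\le4$ because $P$ has rank one. The moment bound follows from \eqref{quad1}, \eqref{norms} and $\|H_{k+1,k+1}\|_p\le CN^{-1/2}$.
\end{proof}

We shall also need a second resolvent. Let $(H',\vs)$ be one of the two pairs $(H,1)$ and $(H^\intercal,\sigma)$. The symbol $\sum_\vs$ denotes the sum over both pairs, even if they coincide. Given a second point $z'$, primed quantities are built from $H'$ and $z'$. Thus $h'$ is $h$ or $\bar h$, while $X_k',A',B'$ are the same for both pairs. Define
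\[
T_k:=\tr G_kG_k',\qquad u:=mm',\qquad\psi_k:=\frac1{1-\vs tu},\qquad W_k:=T_k-ku\psi_k .
\]
The inequality $(1-t|u|)^2\ge(1-t|m|^2)(1-t|m'|^2)$ and \eqref{height} show that
\begin{equation}\label{psi}
|\psi_k|^2\le\frac4{y_ky_k'},\qquad|u\psi_k|\le N\sqrt{\gamma_k\gamma_k'} .
\end{equation}

\section{Outline of the proof}\label{sec:out}

The new row adds about $m(1+N^{-1}\tr G^2)$ to the trace of the resolvent. The centring in $X_k$ and the motion of $z_k$ remove this amount, and \eqref{step} is what remains. By Lemmas \ref{lem:taylor} and \ref{lem:step}, the first term of \eqref{step} is bounded by $C/y$ and has a small conditional mean and variance. The second term is essentially linear in $X_k$, and it multiplies $|X_k|$ by at most about $1+\gamma_k$. The height is multiplied by $1-\gamma_k$ in the same step. So $y_kX_k$ has almost no outward drift, and Lemma \ref{lem:stab} keeps it below $K$.

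For two resolvents the same cancellation leaves the Riccati recursion
\[
\E_kT_{k+1}-T_k\approx u\,(1+\vs T_k/N)^2,
\]
whose approximate solution is $ku\psi_k$. A deviation from it grows by a factor of at most about $(1+\gamma_k)(1+\gamma_k')$, which the weight $y_ky_k'$ absorbs. We never divide an error term by the small number $1-\sigma u$, so the instability discussed in \cite[Section 4]{He} does not arise.

The bound $|X_k|\le K/y_k$ shows that $\eta X_N$ is produced in slightly more than the last $N\eta$ steps. In these steps $X_{k+1}-X_k\approx m(B-\E_kB)$ is a centred quadratic form in the new column. By \eqref{quad2}, its conditional covariance is given by derivatives of the two versions of $T_k$, and the sum over $k$ telescopes. The two versions give the two terms of \eqref{V}.

\section{Proof of the main result}\label{sec:main}

We prove Theorems \ref{thm:main} and \ref{thm:exc} together. Under \eqref{generic} we set $\nu_*=\infty$, and we use the convention $\me^{-\infty\cdot\lambda}=0$, so that $M_\infty=U_\infty=0$. Since $\hat Z$ is linear, the Cram\'er--Wold device reduces both theorems to
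\begin{equation}\label{goal}
\hat Z(f)\overset{d}{\longrightarrow}\mathcal N\big(M_{\nu_*}(f),\,V_{\mu_*}(f,f)+U_{\nu_*}(f,f)\big)
\end{equation}
for one fixed $f\in C^{1,r,s}(\R)$. The following estimate is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
\textup{(i)} Let $z,z'\in\mathbf S$. With probability at least $1-\me^{-K/2}$, for all $k\le N$,
\[
|X_k|\le\frac K{y_k},\qquad|W_k|\le\frac{K^2}{y_ky_k'} .
\]
\textup{(ii)} If $0<|\im z|\le1$, then $\E|X_N|\le CK^3/|\im z|$.
\end{lemma}

For the rest of this section $z=E+\eta w$ and $z'=E+\eta w'$, and
\[
n:=N\eta,\qquad\ell:=\me^{\sqrt{\log N}},\qquad k_0:=N-\lceil\ell n\rceil,\qquad
D:=\{w:\ |\re w|\le\ell,\ \ell^{-1}\le|\im w|\le1\}.
\]
Both $\eta$ and $1/n$ are at most $N^{-\tau}$. The parameter $\ell$ grows faster than every power of $K$ and more slowly than every positive power of $N$. If $w$ is within distance $1/(2\ell)$ of $D$, then $\rho\asymp1$ and $z\in\mathbf S$, and
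\[
\theta:=\frac{\partial_zm}m=\frac m{1-m^2}=O(1).
\]
We write $U\simeq U'$ if $\E|U-U'|\le N^{-\varepsilon}/n$ for some fixed $\varepsilon>0$, uniformly in $w,w'\in D$ and $k_0\le k<N$. The sum of such errors over $k$ tends to zero in $L^1$.

\begin{proposition}\label{prop:inc}
Let $\Delta_k(w):=\eta(X_{k+1}-X_k)$, and define
\[
\mathcal M_k(w):=\sum_\vs\frac{\eta\,\theta}{1-\vs tm^2},\qquad
\mathcal C_k(w,w'):=\sum_\vs\frac{\eta^2\theta\theta'}{(1-\vs tu)^2}.
\]
Then
\[
|\Delta_k|^p\simeq0,\qquad\E_k\Delta_k\simeq\mathcal M_{k+1}-\mathcal M_k,\qquad
\cov_k(\Delta_k(w),\Delta_k(w'))\simeq\mathcal C_{k+1}-\mathcal C_k .
\]
\end{proposition}

\subsection{Proof of \texorpdfstring{\eqref{goal}}{the convergence}}
We use a symmetric form of the extension of $f$ employed in \cite{HK}. Let $\chi$ be smooth and even, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Put
\[
\tilde f(x+\ii v):=\chi(v)\Big(f(x)+\frac\ii2\big(f(x+v)-f(x-v)\big)\Big),\qquad\omega:=\frac1\pi\partial_{\bar w}\tilde f .
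\]
Then $\omega(\bar w)=\overline{\omega(w)}$. Apart from the term containing $\chi'$, the function $\omega$ is $\chi$ times a linear combination of $f'(x\pm v)-f'(x)$. Hence, for some fixed $\varepsilon>0$,
\begin{equation}\label{omega}
|\omega(x+\ii v)|\le C\min\{|v|^r,(1+|x|)^{-1-s}\}\mathbf 1_{|v|\le1}\le C|v|^\varepsilon(1+|x|)^{-1-\varepsilon}\mathbf 1_{|v|\le1}.
\end{equation}
The Cauchy--Pompeiu formula $f(x)=\int_\C\omega(w)(x-w)^{-1}\dd^2w$ gives $\hat Z(f)=\int_\C\omega\,\eta X_N\,\dd^2w$. By Lemma \ref{lem:key} (ii) and \eqref{omega}, the integral over $\C\setminus D$ is $O(K^3\ell^{-\varepsilon})$ in $L^1$. On $D$ we have $y_{k_0}\ge\rho\ell\eta$, so Lemma \ref{lem:key} (i) and the trivial bound $y_k|X_k|\le3N$ give $\E|\eta X_{k_0}|\le CK/\ell$. Therefore
\[
\E\Big|\hat Z(f)-\sum_{k=k_0}^{N-1}\xi_k\Big|\longrightarrow0,\qquad\xi_k:=\int_D\omega(w)\Delta_k(w)\,\dd^2w\in\R .
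\]
At $k=k_0$ we have $1-t\ge\ell\eta$, so $\mathcal M_{k_0}$ and $\mathcal C_{k_0}$ are $O(1/\ell)$. Proposition \ref{prop:inc} now yields $\sum_k\E|\xi_k|^p\to0$ and, with errors tending to zero in $L^1$,
\begin{equation}\label{sums}
\begin{aligned}
\sum_k\E_k\xi_k&=\int_D\omega(w)\mathcal M_N(w)\,\dd^2w+o(1),\\
\sum_k\var_k\xi_k&=\int_{D^2}\omega(w)\omega(w')\mathcal C_N(w,w')\,\dd^2w\,\dd^2w'+o(1).
\end{aligned}
\end{equation}
By Theorem \ref{thm:mclt} it remains to find the limits of these integrals. From \eqref{psi} we get $|\mathcal M_N|\le C/|\im w|$ and $|\mathcal C_N|\le C/|\im w\im w'|$. In view of \eqref{omega}, dominated convergence applies.

Let $\kappa:=\sqrt{4-E^2}$ and $m_0:=m(E+\ii0)=(-E+\ii\kappa)/2$. For fixed $w$ with $\im w>0$ we have $\theta=\ii/\kappa+O(\eta)$ and $m=m_0(1+\ii\eta w/\kappa)+O(\eta^2)$. The values in the lower half-plane follow by conjugation. Thus, for $\im w>0$,
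\[
\frac\kappa\eta(1-\vs u)=O(\eta)+
\begin{cases}
\kappa(1-\vs)/\eta-\ii\vs(w-w')&\text{if }\im w'<0,\\
\kappa(1-\vs m_0^2)/\eta-\ii\vs m_0^2(w+w')&\text{if }\im w'>0.
\end{cases}
\]
In the first line, $\kappa(1-\sigma)/\eta\to\mu_*$, and $\sigma\to1$ if $\mu_*<\infty$. For the second line, note that
\[
4|1-\vs m_0^2|^2=(1-\vs)^2E^2+(1+\vs)^2\kappa^2\asymp(1+\vs+|E|)^2 .
\]
So that line diverges for $\vs=1$, and also for $\vs=\sigma$ if $\nu_*=\infty$. If $\nu_*$ is finite, then $1-\sigma m_0^2=1+\sigma-\ii E+O(\eta^2)$ and $\kappa\to2$, so for $\vs=\sigma$ it tends to $\nu_*-\ii(w+w')$. In all cases, for $\im w>0$,
\begin{gather*}
\mathcal M_N(w)\to\frac\ii2\int_0^\infty\me^{-\nu_*\lambda/2}\me^{\ii\lambda w}\dd\lambda,\\
\mathcal C_N(w,w')\to
\begin{cases}
\int_0^\infty\lambda(1+\me^{-\mu_*\lambda})\me^{\ii\lambda(w-w')}\dd\lambda&\text{if }\im w'<0,\\[2pt]
-\int_0^\infty\lambda\,\me^{-\nu_*\lambda}\me^{\ii\lambda(w+w')}\dd\lambda&\text{if }\im w'>0.
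\end{cases}
\end{gather*}
Green's formula gives $\int_{\im w>0}\omega(w)\me^{\ii\lambda w}\dd^2w=\hat f(\lambda)/(2\pi\ii)$, and $\int_{\im w<0}\omega(w)\me^{-\ii\lambda w}\dd^2w$ is its conjugate. By Fubini's theorem, which \eqref{omega} justifies, the two integrals in \eqref{sums} converge to
\[
M_{\nu_*}(f)\qquad\text{and}\qquad
\frac1{2\pi^2}\int_0^\infty\lambda(1+\me^{-\mu_*\lambda})|\hat f(\lambda)|^2\dd\lambda+U_{\nu_*}(f,f).
\]
The first term of the variance is $V_{\mu_*}(f,f)$. To see this, insert in \eqref{V} the identities
\begin{align*}
\int(f(x+v)-f(x))^2\dd x&=\frac2\pi\int_0^\infty(1-\cos\lambda v)|\hat f(\lambda)|^2\dd\lambda,\\
\int(1-\cos\lambda v)\frac{v^2-\mu^2}{(v^2+\mu^2)^2}\,\dd v&=\pi\lambda\,\me^{-\mu\lambda}\qquad(\lambda,\mu\ge0).
\end{align*}
This proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{prop:inc}}
For deterministic $\Psi$, we write $U\prec\Psi$ or $U=O_\prec(\Psi)$ if $\|U\|_j=O(N^\varepsilon\Psi)$ for all fixed $j\ge1$ and $\varepsilon>0$, uniformly in $w,w',k$. This notation absorbs powers of $K$ and $\ell$, and $1/y\prec1/\eta$. The traces and conditional moments below, as well as $g$ and $\Delta_k$, are bounded by a fixed power of $N$. So the exceptional events of Lemma \ref{lem:key} (i) do not contribute, and we may use Lemma \ref{lem:step} at both $z$ and $z'$.

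\medskip\noindent\emph{Step 1: traces.}
Let $\phi:=\eta/(1-\vs tu)$. As in \eqref{psi}, $|\phi|\le C\ell$ for all $t\in[0,1]$. Direct differentiation gives
\begin{equation}\label{dphi}
\partial_w\phi=\theta(\phi^2-\eta\phi),\qquad\partial_{w'}\phi=\theta'(\phi^2-\eta\phi),\qquad\partial_t\phi=\vs u\phi^2/\eta .
\end{equation}
We claim that, up to errors $O_\prec(N^{-\tau})$,
\begin{equation}\label{traces}
\frac{\vs\eta}N\tr GG'=\phi,\qquad
\frac{\vs\eta^2}N\tr G^2G'=\theta\phi^2,\qquad
\frac{\vs\eta^3}N\tr G^2G'^2=2\theta\theta'\phi^3 .
\end{equation}
The error in the first relation equals $\vs\eta W_k/N-\eta$. It is holomorphic in $w$ and $w'$, and by Lemma \ref{lem:key} (i) it is $O_\prec(1/n+\eta)$ within distance $1/(2\ell)$ of $D$. By Cauchy's formula and Minkowski's inequality, its derivatives satisfy the same bound on $D$. Since $\partial_wG=\eta(1+(1-t)\partial_zm)G^2$ and $1-t\prec\eta$, the other two relations follow from \eqref{dphi}.

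By \eqref{R} and \eqref{norms}, replacing any factor $G$ or $G'$ in \eqref{traces} by $R$ or $R'$ costs $O_\prec(1/n)$. For $(H',\vs)=(H,1)$ and $w'=w$ we have $\phi=O(\eta)$. Hence
\begin{equation}\label{beta}
\beta:=\eta\,\E_kB\prec N^{-\tau},\qquad\frac{\eta^2}N\tr GR^2\prec N^{-\tau}.
\end{equation}

\medskip\noindent\emph{Step 2: diagonal entries.}
To discard the last term of \eqref{quad2}, we show that
\begin{equation}\label{diag}
\frac{\eta^3}N\sum_i\E|(R^2)_{ii}|^2\prec N^{-\tau/2}.
\end{equation}
We may assume $\im w>0$. Let $\zeta_i:=\im G_{ii}-\rho\ge-1$. Its negative part satisfies
\[
(\zeta_i)_-\le\min\{1,|G_{ii}-m|\}\le2\,|1/G_{ii}-1/m| ,
\]
because $|G_{ii}|\le2$ whenever the right side is at most $1$. Now $1/G_{kk}$ is the variable $A$ of the step from $k-1$ to $k$, so Lemma \ref{lem:step} gives $\E(\zeta_k)_-\prec n^{-1/2}$. Permuting the indices $1,\dots,k$ preserves Definition \ref{def:W}, so the same bound holds for every $\zeta_i$. Since $\sum_i\zeta_i=\im X_k$,
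\[
\frac1N\sum_i\E|\zeta_i|=\frac1N\E\im X_k+\frac2N\sum_i\E(\zeta_i)_-\prec n^{-1/2}.
\]
The spectral theorem gives $y|(G^2)_{ii}|\le\im G_{ii}\le1/y$, and so $y^2|(G^2)_{ii}|^2\le2+2\zeta_i^2\le2+C|\zeta_i|/y$. This proves \eqref{diag} with $G$ in place of $R$. Finally, $\eta^3N^{-1}\hs{R^2-G^2}^2\prec n^{-2}$ by \eqref{R} and \eqref{norms}.

\medskip\noindent\emph{Step 3: the increment.}
By \eqref{g} and \eqref{beta}, the last two terms of \eqref{step} contribute to $\Delta_k$ a function $e_k$ of $H_k$ with $e_k\prec N^{-\tau}/n$. Put
\[
a:=A-\E_kA,\qquad b:=\eta(B-\E_kB),\qquad\Lambda:=gb-g^2\beta a .
\]
Then $\Delta_k-e_k=(\beta+b)/(g^{-1}+a)-g\beta$, whose Taylor expansion in $(a,b)$ begins with $\Lambda-ga\Lambda$. Let $q$ be as in Lemma \ref{lem:step}. Since $\eta/y\le\ell$, the estimate \eqref{taylor1} with $j=0,1,2$ gives
\[
|\Delta_k-e_k|\le C\ell|q|,\qquad|\Delta_k-e_k-\Lambda|\le C\ell|q|^{p/2},\qquad|\Delta_k-e_k-\Lambda+ga\Lambda|\le C\ell|q|^p .
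\]
Here $\E_k|q|^p\prec n^{-p/2}$ with $p>2$, and $|a|+|b|\le2\ell|q|$. Also $\E_k\Lambda=0$, and $g-m$ and $\beta$ are $O_\prec(N^{-\tau})$. The three bounds therefore imply, in turn,
\[
|\Delta_k|^p\simeq0,\qquad\cov_k(\Delta_k(w),\Delta_k(w'))\simeq u\,\E_kbb',\qquad\E_k\Delta_k\simeq-m^2\E_kab .
\]
We evaluate $\E_kbb'=\eta^2\cov_k(B,B')$ and $-\E_kab=\eta\cov_k(h^*Rh,B)$ by \eqref{quad2}. The diagonal sums are $\simeq0$ by the Cauchy--Schwarz inequality, \eqref{diag} and $\eta N^{-1}\hs R^2\prec1$. The traces are given by \eqref{traces}. Together with \eqref{dphi}, this yields
\begin{align*}
u\,\E_kbb'&\simeq\frac1n\sum_\vs2\vs u\,\theta\theta'\phi^3=\frac1N\,\partial_t\sum_\vs\theta\theta'\phi^2,\\
-m^2\E_kab&\simeq\frac1n\sum_\vs\vs m^2\theta\phi^2\big|_{w'=w}=\frac1N\,\partial_t\sum_\vs\theta\phi\big|_{w'=w}.
\end{align*}
The second $t$-derivatives of $\phi$ and $\phi^2$ are $O_\prec(\eta^{-2})$. Hence the right sides equal $\mathcal C_{k+1}-\mathcal C_k$ and $\mathcal M_{k+1}-\mathcal M_k$ up to $O_\prec(n^{-2})$.\qed

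\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:key} \textup{(i)}]
We apply Lemma \ref{lem:stab} to
\[
Y_k:=\big(y_kX_k,\ y_k'X_k',\ y_ky_k'W_k/K\big),\qquad\varepsilon_k:=C(\delta_k+\delta_k').
\]
By \eqref{delta}, it is enough to verify \eqref{stab} for each coordinate on the event $\{|Y_k|\le K\}$. On this event Lemma \ref{lem:step} holds for both $(H,z)$ and $(H',z')$. Traces of products will be estimated by \eqref{norms}, with two factors in Hilbert--Schmidt norm and the others in operator norm.

\medskip\noindent\emph{One resolvent.}
The first two conditions in \eqref{stab} follow from \eqref{step}, Lemma \ref{lem:step} and \eqref{taylor2}. The same facts give $\E_kX_{k+1}=X_k+(g-m)\E_kB+O(\delta/y)$. By \eqref{R} we have $\E_kB=1+N^{-1}\tr G^2+O(\delta/y)$, which is $O(1/y)$. So \eqref{g} yields
\[
\E_kX_{k+1}=\Big[1+\frac{m^2}N\Big(1+\frac1N\tr G^2\Big)\Big]X_k+O(\delta/y).
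\]
By \eqref{ward} and the identity $|m|^2(y+t\rho)=\rho$ from \eqref{height}, the modulus of the square bracket is at most
\[
1+\frac{|m|^2(y+t\rho)}{Ny}+\frac K{(Ny)^2}\le1+\gamma+\frac\delta K .
\]
Multiplying by $y_{k+1}=(1-\gamma)y$ and using $y|X_k|\le K$, we get $y_{k+1}|\E_kX_{k+1}|\le y|X_k|+C\delta$. The second coordinate is the same quantity at $z'$.

\medskip\noindent\emph{Two resolvents.}
Multiply \eqref{schur} by its primed version and take the trace:
\begin{equation}\label{T}
T_{k+1}=\tr RR'+\frac{h^*RR'Rh}A+\frac{h'^*R'RR'h'}{A'}+\frac{(1+h^*RR'h')(1+h'^*R'Rh)}{AA'} .
\end{equation}
Thus $yy'(T_{k+1}-\tr RR')=\Phi(Q):=Q_3/Q_1+Q_4/Q_2+Q_5Q_6/(Q_1Q_2)$, where
\[
Q:=\Big(A,\ A',\ yy'h^*RR'Rh,\ yy'h'^*R'RR'h',\ \sqrt{yy'}(1+h^*RR'h'),\ \sqrt{yy'}(1+h'^*R'Rh)\Big).
\]
Each fraction in \eqref{T} is the trace of a matrix of rank at most one and norm $O(1/(yy'))$. Hence $|\Phi(Q)|\le C$. From \eqref{norms} we get
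\begin{equation}\label{three}
\frac{|\tr R^2R'|}N\le\frac{CN\delta}{y'},\qquad\frac{|\tr RR'^2|}N\le\frac{CN\delta'}y,\qquad
1+\frac{|\tr RR'|+|T_k|}N\le CN\sqrt{\delta\delta'} .
\end{equation}
Since $N\delta\le5/y$ and $N\delta'\le5/y'$, the conditional means of $Q_3,\dots,Q_6$ are bounded, while those of $Q_1,Q_2$ have modulus at least $1/2$. Furthermore
\[
(yy')^2\hs{RR'R}^2\le CN^2\delta,\qquad
yy'\hs{RR'}^2\le yy'\,\|R\|\hs{R'}\,\hs R\|R'\|\le CN^2\sqrt{\delta\delta'},
\]
and likewise with primed and unprimed quantities exchanged. So $\E_k|q|^2\le C(\delta+\delta')$ by \eqref{quad1}. Lemma \ref{lem:taylor} now gives the first two conditions in \eqref{stab}. With $\mathcal E:=(\delta+\delta')/(yy')$, it also gives
\begin{equation}\label{ET}
\E_kT_{k+1}=\tr RR'+\frac gN\tr R^2R'+\frac{g'}N\tr RR'^2+gg'\Big(1+\frac\vs N\tr RR'\Big)^2+O(\mathcal E).
\end{equation}

By \eqref{g} and \eqref{three}, replacing $g$ by $m$ in \eqref{ET} costs at most
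\[
\frac{CK}{Ny}\Big(\frac{N\delta}{y'}+N^2\delta\delta'\Big)\le CK\mathcal E,
\]
and similarly for $g'$. On the other hand, $G=R+\frac mNR^2+\frac{m^2}{N^2}GR^2$ and its primed version give
\[
T_k=\tr RR'+\frac mN\tr R^2R'+\frac{m'}N\tr RR'^2+O(\mathcal E).
\]
In particular $|T_k-\tr RR'|\le C/(yy')$. By \eqref{three}, we may therefore replace $\tr RR'$ by $T_k$ inside the square in \eqref{ET} at a cost $O(\mathcal E)$. We arrive at
\begin{equation}\label{riccati}
\E_kT_{k+1}=T_k+u\,(1+\vs T_k/N)^2+O(K\mathcal E).
\end{equation}

The definition of $\psi_k$ gives $1+\vs T_k/N=\psi_k+\vs W_k/N$ and, together with \eqref{psi},
\[
(k+1)u\psi_{k+1}-ku\psi_k=u\psi_k\psi_{k+1}=u\psi_k^2+\frac{\vs u^2}N\psi_k^2\psi_{k+1}=u\psi_k^2+O(\mathcal E).
\]
Subtract this from \eqref{riccati}. As $|W_k/N|^2\le K^4/(Nyy')^2\le K\mathcal E$, we find
\[
\E_kW_{k+1}=\Big(1+\frac{2\vs u\psi_k}N\Big)W_k+O(K\mathcal E).
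\]
By \eqref{psi}, the coefficient of $W_k$ has modulus at most $1+2\sqrt{\gamma\gamma'}\le(1+\gamma)(1+\gamma')$. Multiplying by $y_{k+1}y_{k+1}'/K=(1-\gamma)(1-\gamma')yy'/K$ gives the last condition in \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key} \textup{(ii)}]
For $z\in\mathbf S$ the claim follows from (i) and $y_N|X_N|\le3N$. For the other points we use the usual monotonicity argument. By conjugation, let $z=x+\ii y\notin\mathbf S$ with $0<y\le1$. By continuity there is $y_*\in(y,1]$ such that $z_*=x+\ii y_*$ satisfies $Ny_*(y_*+\im m(z_*))=K^3$. In particular $z_*\in\mathbf S$.

If $S$ is the Stieltjes transform of a finite positive measure, then $v\im S(x+\ii v)$ is nondecreasing in $v>0$. Hence, for $0<v\le y_*$,
\[
|\partial_vS(x+\ii v)|\le\frac{\im S(x+\ii v)}v\le\frac{y_*\im S(z_*)}{v^2},
\]
and integration gives $y|S(z)-S(z_*)|\le y_*\im S(z_*)$. Applying this to $\tr(H-z)^{-1}$ and to $Nm(z)$, we obtain
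\[
y|X_N(z)|\le2y_*|X_N(z_*)|+2Ny_*\im m(z_*)\le2y_*|X_N(z_*)|+2K^3 .
\]
Taking expectations finishes the proof.
\end{proof}

\end{document}
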